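# The efficient score for the T-central subspace: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Li and Yin (2014) found the efficient score for the model in which a functional of the law of $Y$ given $X$ depends on $X$ only through a linear index. We derive their formula from the intermediate value theorem and dominated convergence, under weaker hypotheses and without first computing the tangent space. If submodels are differentiated at each covariate value separately, the formula holds exactly as published. If they are differentiated in mean square, it can fail under the published hypotheses. In that case we give the correct formula with no additional assumption, and a moment condition, with optimal exponent, under which it equals the published one.

## 1. Known results and what is new

Let $T$ be a real functional of densities. Luo, Li and Yin [7], henceforth LLY, study the model in which $T$, applied to the conditional density of $Y$ given $X=x$, is an unknown function of $\beta(\theta)^\top x$. Their main result is Theorem 2 of [7], which rests on their Theorem 1. It gives the efficient score for $\theta$ as

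$$
S_{\rm eff}=(q-\bar q)\,\frac{\tau}{v},
\qquad
\bar q=\frac{E[q/v\mid Z]}{E[1/v\mid Z]}. \tag{1}
$$

Here $Z=\beta(\theta_0)^\top X$, $S$ is the ordinary score, $\tau$ is the centred gradient of $T$, $q=E[S\tau\mid X]$ and $v=E[\tau^2\mid X]$. In LLY's notation, $\tau$, $q$, $v$ and $(q-\bar q)/v$ are $\tau_c$, $q_1$, $q_2$ and $q_4$.

For the conditional mean, the efficient score was also obtained by Ma and Zhu [9]. Weighted centring of this kind appears in Chamberlain [2]. For general $T$, the only proof I know is LLY's. It has five stages:

1. Decompose the nuisance tangent space into marginal and conditional parts, following [8].
2. Import the marginal part from [1].
3. Characterize the conditional part, assuming continuous Fréchet differentiability. This is their Theorem 1, whose proof they describe as technical and place in a supplement.
4. Compute the orthogonal complement.
5. Write down (1) and verify it.

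I have not seen the supplement, so my comparison is with the account in the main text.

**The new proof** uses none of these results. Its key observation is that, for a given value of the curve parameter $t$, the nonlinear constraint need not be solved at every $x$. We solve one scalar equation where we can and use a fallback density elsewhere. Each $x$ stops using the fallback once $t$ is small. Positivity, normalization and the marginal of $X$ are all handled by one formula, (2) below.

Formula (1) is then derived directly, and the tangent space follows as a corollary. We do not need continuity of the derivative, differentiability of $T$ away from the true conditional densities, or LLY's assumptions that $\tau$ and $q_4$ are square integrable under the joint law.

**The correction.** LLY impose their smoothness hypotheses for each $x$ separately, but their Section 3 defines curves by differentiability in mean square. With that combination their Theorems 1 and 2 are false, as Section 4 below shows. We therefore treat both notions of curve, and find the efficient score for each without adding to their hypotheses.

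**Credit.** Correcting a direction by a topological argument, assuming only differentiability at a point and continuity nearby, is an idea from optimization; see Halkin [5]. Hirshberg and Wager [6] construct submodels for conditional mean restrictions using the implicit function theorem. The need for care about which submodels exist has recently been stressed, for other problems, in [3] and [4].

## 2. Setting and statement

### Tilts

For a positive probability density $p$, a function $g\in L_2(p)$ and another density $p'$, put

$$
p[g]=\frac{(1+g/2)^2\,p}{\|1+g/2\|^2},
\qquad
R_p\,p'=2\bigl(\sqrt{p'/p}-1\bigr), \tag{2}
$$

with norms in $L_2(p)$. The map $R_p$ is LLY's embedding. The tilt $p[g]$ is a density unless $g\equiv-2$. We use two elementary facts:

$$
\|R_p\,p[g]\|\le 2\|g\|, \tag{3}
$$

$$
g_t=tg+o(t)\quad\Longrightarrow\quad R_p\,p[g_t]=t\,(g-E_pg)+o(t)
\qquad\text{in }L_2(p). \tag{4}
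$$

For (3), let $f=|1+g/2|$. Then $\bigl\|f/\|f\|-1\bigr\|\le2\|f-1\|\le\|g\|$.

For (4), the absolute value is Lipschitz, so dominated convergence gives $|1+g_t/2|=1+tg/2+o(t)$ in $L_2(p)$. The norm of this function is therefore $1+tE_pg/2+o(t)$. Now divide.

### The model

The true law $P$ has density $\phi_0(x,y)=\lambda(x)\eta_x(y)$. We take it to be positive, since LLY's embedding divides by it. Write $\langle\cdot,\cdot\rangle_x$ and $\|\cdot\|_x$ for the inner product and norm of $L_2(\eta_x)$, and $L_2^0$ for the mean-zero functions in $L_2(P)$. Let $z=\beta(\theta_0)^\top x$.

The nuisance model $\mathcal M_0$ consists of all densities $\lambda'(x)p_x(y)$ for which $T(p_x)$ is a measurable function of $z$, called the *link*. The true link is $m(z)=T(\eta_x)$. As in LLY, $x\mapsto T(p_x)$ is understood to be measurable for every conditional density $p$.

Put $F_x(g)=T(\eta_x[g])$. Our hypothesis is the following.

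> **(H)** There is a measurable $\tau(x,y)$ with $E[\tau\mid X]=0$ and $0<v(x):=\|\tau\|_x^2<\infty$ such that, for almost every $x$, the map $F_x$ is defined and continuous near $0$, and
> $$\frac{F_x(g_t)-F_x(0)}{t}\to\langle\tau,g\rangle_x$$
> whenever $t\downarrow0$ along a sequence and $g_t/t\to g$ in $L_2(\eta_x)$.

LLY's hypotheses imply (H). They assume that $T(p)=T_x(R_{\eta_x}p)$ with $T_x$ continuously Fréchet differentiable near $0$, and they divide by $v$. Since $g\mapsto R_{\eta_x}\eta_x[g]$ is continuous near $0$, so is $F_x$. By (4), the gradient of $F_x$ is the centred gradient of $T_x$.

Define
$$Ds(x)=\langle\tau,s\rangle_x .$$
Then $D(h\tau)=hv$ for functions $h$ of $x$, and the Cauchy–Schwarz inequality gives

$$
E\bigl[(Ds)^2/v\bigr]\le E[s^2]. \tag{5}
$$

### Scores

Let $\phi_t\in\mathcal M_0$ for small $t>0$, and put $r_t=R_{\phi_0}\phi_t$. A function $s\in L_2^0$ is

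- a *pointwise score* of this curve if $\|r_t/t-s\|_x\to0$ for almost every $x$;
- a *mean-square score* if $r_t/t\to s$ in $L_2(P)$.

As in LLY, differentiability is required only at $t=0$. For either notion, the nuisance tangent space $\mathcal T$ is the closed linear span of the scores. The efficient score $S_{\rm eff}$ is the projection of $S$ onto $\mathcal T^\perp$.

Projection acts componentwise, so we let $S$ be an arbitrary element of $L_2^0$. Put $q=DS$ and $W=E[1/v\mid Z]$. Where $W<\infty$, the quantity $\bar q$ in (1) is well defined, by (5) and Cauchy–Schwarz. Where $W=\infty$, set $\bar q=0$.

**Theorem.** *Assume* (H).

**(a)** *For pointwise scores,* (1) *holds.*

**(b)** *For mean-square scores, let $A$ be the essential union of the sets $\{Ds\neq0\}$ over all scores $s$. Then $A\in\sigma(Z)$ up to a null set, and*
$$S_{\rm eff}=(q-1_A\bar q)\,\tau/v .$$
*Thus* (1) *holds if and only if $\bar q=0$ almost surely outside $A$.*

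**(c)** *Suppose $\varepsilon(x)>0$ is measurable and the function*
$$a\mapsto F_x(a\tau/v)-F_x(0)$$
*is continuous on $[0,2\varepsilon(x)]$ and exceeds $a/2$ on $(0,2\varepsilon(x)]$. If $E[\varepsilon^{-2}\mid Z]<\infty$ almost surely, then* (1) *holds for mean-square scores.*

The set $A$ is where some curve moves the link at nonzero speed.

The function in (c) has derivative $1$ at $0$, so (H) already provides a number $\varepsilon(x)$ for almost every $x$. The condition in (c) only limits how often this number is small. For example, $\varepsilon$ can be taken constant if $v$ is bounded away from zero and the $F_x$ are continuous on balls of a common radius and Fréchet differentiable at $0$ uniformly in $x$.

## 3. Proof

**Lemma.** *Let $s,w$ be measurable, with $\|s\|_x,\|w\|_x<\infty$ and $Dw>0$ almost everywhere. There are measurable $u_t(x)\in[-1,1]$ such that, for almost every $x$, we have $u_t(x)\to0$ and*

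$$
F_x\bigl(t(s+u_tw)\bigr)=m(z)+t\,Ds(x) \tag{6}
$$

*for all sufficiently small $t$, depending on $x$.*

*Proof.* Fix $x$ and put
$$\Phi_t(u)=\frac{F_x(t(s+uw))-m(z)}{t}-Ds(x).$$
By (H) and compactness of $[-1,1]$, the function $\Phi_t$ is continuous for small $t$, and $\Phi_t(u)\to u\,Dw(x)$ uniformly on $[-1,1]$.

Let $u_t(x)$ be the infimum of the rationals $u\in[-1,1]$ at which $\Phi_t(u)$ is defined and positive, or $1$ if there are none. This is measurable in $x$. It is a zero of $\Phi_t$ whenever $\Phi_t$ is continuous and $\Phi_t(-1)<0<\Phi_t(1)$, hence for all small $t$. Uniform convergence then forces $u_t\to0$. ∎

In each application, $G_t$ denotes the set of $x$ at which (6) holds, with the exceptional null sets removed.

### Step 1. If $s\in\mathcal T$, then $Ds$ is a function of $Z$

Let $s$ be a score, in either sense, of a curve $\phi_t$ with links $m_t$. Along some sequence $t\downarrow0$ we have $\|r_t/t-s\|_x\to0$ for almost every $x$. The conditional density of $\phi_t=(1+r_t/2)^2\phi_0$ is $\eta_x[r_t]$. So (H) gives
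$$Ds(x)=\lim\frac{m_t(z)-m(z)}{t}$$
along that sequence, and this is a function of $z$. By (5), the property passes to the closed linear span.

### Step 2. If $s\in L_2^0$ and $Ds=0$, then $s$ is a score in both senses

Apply the Lemma with $w=\tau/\sqrt v$, which has $E[w^2]=1$, and put
$$g_t=t(s+u_tw)\,1_{G_t}.$$
Then $F_x(g_t)=m(z)$ for every $x$: by (6) on $G_t$, and because $g_t=0$ elsewhere. Hence $\phi_0[g_t]\in\mathcal M_0$.

For almost every $x$ we have $x\in G_t$ eventually and $u_t\to0$. Also $|g_t/t|\le|s|+|w|$. So $g_t/t\to s$ both in $L_2(P)$ and in almost every $L_2(\eta_x)$. Since $Es=0$, the normalizing constant of $\phi_0[g_t]$ is $1+o(t)$. The proof of (4) now shows that this curve has score $s$ in both senses.

### Step 3. If $B\in\sigma(Z)$ and $E[1_B/v]<\infty$, then $1_B\tau/v$ is a pointwise score

We will raise the link by $t$ on $B$, so we need fallback densities with prescribed values of $T$.

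At each $x$ where (H) holds, $f(a)=F_x(a\tau)$ is continuous on some interval $[-\delta,\delta]$ with $f(-\delta)<m(z)<f(\delta)$. For $\xi\in(f(-\delta),f(\delta))$, the least root $a(\xi)$ of $f(a)=\xi$ in $[-\delta,\delta]$ increases with $\xi$. So $\eta_x[a(\xi)\tau]$ depends measurably on $\xi$ and has $T$-value $\xi$. Let $U$ be the union of the open intervals $(f(-\delta),f(\delta))$ over $x$. Countably many of them cover $U$. Using the first one that contains $\xi$, we obtain a measurable family of densities $\pi_\xi$ with $T(\pi_\xi)=\xi$ for all $\xi\in U$.

Now apply the Lemma with $s=w=\tau/v$. Put $B_t=B\cap\{m(z)+t\in U\}$ and

$$
p_{t,x}=
\begin{cases}
\eta_x[t(1+u_t)\tau/v], & x\in B_t\cap G_t,\\
\pi_{m(z)+t}, & x\in B_t\setminus G_t,\\
\eta_x, & x\notin B_t.
\end{cases} \tag{7}
$$

Then $T(p_{t,x})=m(z)+t1_{B_t}$ is a function of $z$, so $\lambda p_t\in\mathcal M_0$. Almost every $x\in B$ lies in $B_t\cap G_t$ for small $t$. By (4), the pointwise score is $1_B\tau/v$.

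### Step 4. The projection, and proof of (a)

Write $e=S_{\rm eff}$, which lies in $L_2^0$, and put $h=De/v$. By (5), $h\tau\in L_2^0$.

The function $e_0=e-h\tau$ satisfies $De_0=0$. It is therefore orthogonal to $h\tau$, and by Step 2 it is orthogonal to $e$. Hence $e_0=0$.

By Step 1, $c:=D(S-e)=q-hv$ is a function of $Z$. So, for either notion of score,

$$
e=\bigl(q-c(Z)\bigr)\,\tau/v. \tag{8}
$$

By (5), $E[c^2W]<\infty$, so $c=0=\bar q$ where $W=\infty$. For pointwise scores and $B$ as in Step 3,
$$0=E[e\,1_B\tau/v]=E[1_B(q-c)/v]=E[1_BW(\bar q-c)].$$
This holds for every $Z$-measurable $B\subset\{W\le n\}$ and every $n$. Hence $c=\bar q$, which proves (a). ∎

### Proof of (b)

An essential union is a countable union up to a null set, so Step 1 gives $A\in\sigma(Z)$. Outside $A$ we have $Ds=0$ for every $s\in\mathcal T$, and in particular $c=D(S-e)=0$ there.

Let $s$ be the mean-square score of $\phi_t$, and let $B\in\sigma(Z)$. The density $\phi_0[1_Br_t]$ has link $m_t$ on $B$ and $m$ elsewhere, so it lies in $\mathcal M_0$. By (4), its score is $1_Bs-E[1_Bs]$. Therefore (8) gives
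$$0=E[e\,1_Bs]=E\bigl[1_B\,Ds\,(q-c)/v\bigr].$$
On $\{Ds\ne0\}$ we have $W<\infty$, by (5). Conditioning on $Z$ and varying $B$ shows that $c=\bar q$ on this set. Thus $c=1_A\bar q$. ∎

### Proof of (c)

It suffices to show that the curve (7) is differentiable in mean square when
$$B\subset\{W+E[\varepsilon^{-2}\mid Z]\le n\}.$$
Such sets exhaust $\{W<\infty\}$, so Step 4 then applies unchanged.

Outside the fallback set $B_t\setminus G_t$, inequality (3) gives $\|r_t/t\|_x\le4\cdot1_B/\sqrt v$, and dominated convergence applies.

If $t\le\varepsilon(x)$, the function $\Phi_t$ of the Lemma is continuous and $\Phi_t(-1)=-1<0<\Phi_t(1)$, so $x\in G_t$. The fallback set therefore has probability at most
$$P(B\cap\{\varepsilon<t\})\le t^2E\bigl[1_B\,\varepsilon^{-2}1_{\{\varepsilon<t\}}\bigr]=o(t^2).$$
On that set $\|r_t\|_x\le4$, because $p_{t,x}$ is a density. Its contribution to $E[(r_t/t-1_B\tau/v)^2]$ thus tends to zero. ∎

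### LLY's other general results

In cases (a) and (c), formula (1) gives the efficient information $E[(q-\bar q)(q-\bar q)^\top/v]$ for a vector score. It also gives
$$\mathcal T=\{s\in L_2^0: Ds\text{ is a function of }Z\}.$$
One inclusion is Step 1. For the other, apply (1) with $S=s$: then $\bar q=q$, so the projection of $s$ onto $\mathcal T^\perp$ vanishes.

LLY's Theorem 1 concerns curves that fix $\lambda$. Their scores satisfy $E[s\mid X]=0$, by (4). The proof runs unchanged in that subspace if, in Step 2, we replace $\phi_0[g_t]$ by $\lambda\,\eta_x[g_t]$. This curve has score $s$ in both senses, by (3), (4) and dominated convergence. The resulting tangent space is
$$\{s\in L_2(P):E[s\mid X]=0,\ Ds\text{ is a function of }Z\},$$
which is their $\mathscr U^\perp$.

**Remark.** Positivity of $\phi_0$ matters only for the fallback in (7). If zeros are allowed and the model is restricted to laws absolutely continuous with respect to $P$, part (b) holds with the same proof.

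## 4. The correction is necessary

**Proposition.** *There is a model satisfying all the hypotheses of Theorems 1 and 2 of* [7], *with $S$, $\tau$ and $1/v$ bounded, in which* (1) *fails for mean-square scores. For any $\alpha\in(0,2)$, one can also arrange that $E[\varepsilon^{-\alpha}]<\infty$. So the exponent in* (c) *cannot be lowered.*

*Proof.* **The model.** Fix $\kappa\in(\alpha,2)$. Let $X_1$ be uniform on $(0,1)$. Let $X_2\in(0,1/4)$ be independent of $X_1$, with $P(X_2<a)=(4a)^\kappa$. Take $\beta(\theta)=(1,\theta)^\top$, $|\theta|<1$ and $\theta_0=0$, so that $Z=X_1$.

The response is $Y=(L,V)$. The label $L$ is a pair of integers $(k,n)$ with $k\ge0$ and $n\ge1$, and $V=\pm1$. This countable sample space can be coded as a subset of $\mathbb R$.

Let $\psi$ be smooth, with $|\psi|\le3$ and $\psi(a)=a$ on $[-2,2]$. If a density $p$ gives some label $(k,n)$ probability greater than $1/2$, set
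$$T(p)=\frac{k+\psi(n\,E_pV)}{n}.$$
Otherwise set $T(p)=0$.

Given $x$, put $n=\lfloor1/x_2\rfloor$ and $k=\lfloor nx_1\rfloor$. Then
$$n\ge4,\qquad x_2\le1/n\le2x_2,\qquad 0\le x_1-k/n<1/n.$$
Under $\eta_{x,\theta}$, let $L$ and $V$ be independent. The law of $L$ does not depend on $\theta$. It gives probability $3/4$ to this $(k,n)$ and positive probability to every other label. The mean of $V$ is
$$b_\theta=x_1-k/n+\theta x_2.$$
Since $|nb_\theta|<2$, we have $|b_\theta|<1/2$ and $T(\eta_{x,\theta})=x_1+\theta x_2$.

**The hypotheses hold.** In a Hellinger neighbourhood of each $\eta_{x,\theta}$ we have $T(p)=k/n+E_pV$. So LLY's functional $T_{x,\theta}$ is a continuous quadratic polynomial near $0$, with gradient $V$ at $0$. Because $|b_\theta|<1/2$, the family is differentiable in $\theta$ both pointwise and in mean square. At $\theta=0$,
$$\tau=V-b_0,\qquad v=1-b_0^2\ge 15/16,\qquad S=x_2\tau/v,\qquad q=x_2.$$
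All these functions are bounded, and $\bar q>0$.

**No curve moves the link.** Let $\phi_t\in\mathcal M_0$ have mean-square score $s$ and link $x_1+\delta_t(x_1)$.

Suppose $\|r_t\|_x<1/4$. By (3), the square roots of $\eta_x[r_t]$ and $\eta_x$ are at $L_2$-distance less than $1/4$. The probability of any event therefore changes by less than $1/4$. So the label $(k,n)$ still has probability above $1/2$, and
$$|\delta_t(x_1)|\le 4/n\le 8x_2.$$

It follows that $\|r_t\|_x\ge1/4$ whenever $|\delta_t(x_1)|>8x_2$. For every $\gamma>0$ and small $t$, independence gives
$$E[r_t^2]\ \ge\ \tfrac1{16}\,(4\gamma t)^\kappa\,P\bigl(|\delta_t(X_1)|>8\gamma t\bigr).$$
The left side is $O(t^2)$ and $\kappa<2$, so $\delta_t/t\to0$ in probability. By Step 1, $Ds=0$.

Consequently $E[Ss]=E[X_2\,Ds/v]=0$ for every mean-square score $s$, and $S_{\rm eff}=S$. This differs from (1) because $\bar q>0$. Likewise $\tau/v$ belongs to LLY's $\mathscr U^\perp$ but not to $\mathcal T$, so the second half of their Theorem 1 fails.

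**The exponent.** The tilt $\eta_x[a\tau/v]$ leaves the law of $L$ unchanged and gives $V$ the mean $b_0+a+O(a^2)$, uniformly in $x$. Since $0\le nb_0<1$ and $nx_2\le1$, we may take $\varepsilon(x)=c_0x_2$ for a small constant $c_0>0$. Then $E[\varepsilon^{-\alpha}]<\infty$ because $\alpha<\kappa$. ∎
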